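\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[lem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Biext}{Biext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dlog}{dlog}

\newcommand{\gm}{\mathbf{G}_{\rm m}}
\newcommand{\gml}{\mathbf{G}_{\rm m,log}}
\newcommand{\gb}{\overline{\mathbf{G}}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
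\newcommand{\kfl}{{\rm kfl}}
\newcommand{\fl}{{\rm fl}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\lt}{\otimes^{\mathbb{L}}}

\begin{document}

\title{Extending biextensions of flat group schemes over log regular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillibert proved that over a trait, biextensions of smooth commutative group schemes of finite type by $\gm$ extend uniquely from the generic fibre in the Kummer log flat topology. We solve the extension problem over an arbitrary log regular base, with one of the groups only assumed flat. An extension is unique, and it exists if and only if certain explicit Brauer classes vanish over the generic points of the boundary. In particular it always exists when the group is smooth at those points. We also treat higher Ext groups. Over a complete trait with algebraically closed residue field we determine, for every flat group, the exact degree up to which restriction is an isomorphism.
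\end{abstract}


\section{Introduction}

Let $S$ be a trait with generic point $\eta$, and let $P$ and $Q$ be smooth commutative $S$-group schemes of finite type, for instance the N\'eron models of an abelian variety and of its dual. A biextension of $(P_\eta,Q_\eta)$ by $\gm$ need not extend to $S$. Grothendieck identified the obstruction with a pairing of the component groups \cite[VIII, 7.1]{sga7}. Gillibert \cite[Th\'eor\`eme 4.1.1]{gil} showed that nothing is left of it in Kato's Kummer log flat topology: the maps
$$
\Ext^1_\kfl(P,\gm)\to \Ext^1_\fl(P_\eta,\gm),\qquad
\Biext^1_\kfl(P,Q;\gm)\to \Biext^1_\fl(P_\eta,Q_\eta;\gm)
$$
are bijective. His proof allows component groups of finite exponent, and gives injectivity when they are torsion.

We study what becomes of this theorem when the base is singular and of any dimension, when $P$ is not smooth, and in higher degrees. Let now $S$ be a noetherian log regular log scheme, $j:U\to S$ the open set where the log structure is trivial, and $D=S\setminus U$. An \emph{$S$-group} is a commutative group scheme, flat and locally of finite type over $S$. Let $P$ be an $S$-group, let $Q_1,\dots,Q_r$ be smooth $S$-groups ($r\geq 0$), and put
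$$
F=P\lt Q_1\lt\cdots\lt Q_r,\qquad
\rho^i:\Ext^i_\kfl(F,\gm)\longrightarrow \Ext^i_\fl(F_U,\gm).
$$
For $r=0$ and $r=1$, the map $\rho^1$ is restriction of extensions and of biextensions \cite[VII, 3.6.5]{sga7}. We consider the property
\begin{center}
$(R_n)$\qquad $\rho^i$ is bijective for $i\leq n$ and injective for $i=n+1$.
\end{center}

A $P$-torsor $\tau$ and sections $q=(q_1,\dots,q_r)$ of the $Q_a$ over an $S$-scheme $X$ define a morphism $\Z\to F[1]$ over $X$. Composing it with $E\in\Ext^1_\fl(F_U,\gm)$ gives a class $E(\tau,q)\in H^2(X_U,\gm)$. For $r=0$ this is, up to sign, the obstruction to lifting $\tau$ to a torsor under the extension $E$. We call $E$ \emph{tame} if $E(\tau,q)=0$ for all $\tau$ and $q$ whenever $X$ is a strictly henselian trait whose generic point maps into $U$ and whose closed point maps to a generic point of $D$.

\begin{thmA}
Assume that at each point of $D$, the fibre of at least one of $P,Q_1,\dots,Q_r$ has a torsion component group.
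\begin{enumerate}
\item[$(i)$] Property $(R_0)$ holds, and the image of $\rho^1$ is the group of tame classes.
\item[$(ii)$] If the fibres of $P$ at the generic points of $D$ are smooth, then $(R_1)$ holds. In particular $\rho^1$ is bijective. This remains true if $\gm$ is replaced by any $S$-group of multiplicative type.
\item[$(iii)$] If all points of $D$ have characteristic $0$, every $\rho^i$ is bijective. If the groups are of finite type, every $\rho^i$ becomes bijective after inverting the positive residue characteristics of $D$.
\end{enumerate}
\end{thmA}

The hypotheses on $P$ and the range of degrees in $(i)$ and $(ii)$ are optimal, for each group separately.

\begin{thmB}
Let $S$ be a complete trait with algebraically closed residue field of characteristic $p>0$. Let $r=0$, let $P$ be any $S$-group, and let $\Phi$ be the component group of its special fibre.
\begin{enumerate}
\item[$(i)$] $(R_0)$ holds if and only if $\Phi$ is torsion.
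\item[$(ii)$] $(R_1)$ holds if and only if $\Phi$ is torsion and $P$ is smooth.
\item[$(iii)$] $(R_2)$ holds if and only if $\Phi$ is torsion and $P$ is \'etale. In that case every $\rho^i$ is bijective.
\end{enumerate}
\end{thmB}

Only one factor of $F$ is allowed to be non-smooth. With two such factors even $(R_0)$ can fail (Remark \ref{examples}), and we give no criterion in that case.

The closest earlier results are the following. Gillibert states a version of his theorem for a regular base with a normal crossings divisor \cite[Corollaire 4.1.8]{gil}, and Mehidi treats extensions of smooth groups of finite type over regular bases in \cite[\S 2]{me1}. Over a log regular base, Mehidi \cite[Theorem 3.13]{me2} has recently proved that torsors under finite linearly reductive groups extend uniquely. For commutative groups this is, by Cartier duality, the bijectivity of $\rho^0$ and $\rho^1$ for $r=0$ and $P$ finite \'etale. In all these results $P$ is smooth everywhere and the degree is at most one. As applications of Theorem A, we extend the Weil biextension over any log regular base, and we extend torsors under commutative finite flat groups that are linearly reductive only at the generic points of $D$.

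The main point of the proofs is that the classifying stack $BP$ is smooth even when $P$ is not. Obstructions can therefore be computed on smooth $S$-schemes, where they become additive invariants of $P$-torsors with values in wild Brauer classes. Over a field, the relation between extensions by $\gm$ and Brauer invariants of torsors is known from Blinstein--Merkurjev \cite{bm} and Lourdeaux \cite{lo}. We pass from singular to regular bases by the construction of Cox \cite{cox}, which Satriano \cite{sa} adapted to log smooth schemes.

Section \ref{prelim} sets up the sites and the homological algebra. Section \ref{wild} studies wild Brauer classes. Section \ref{appl} contains the proofs of the two theorems and the applications.


\section{Preliminaries on sheaves}
\label{prelim}

\subsection{Log schemes}

Log schemes and their fibre products are fine and saturated (fs). We write $\Mb=M/\mathcal{O}^*$, and $A_N=\Spec\Z[N]$ for a monoid $N$. An $S$-scheme carries the inverse image log structure, unless it is a trait used as a base, which carries its canonical one.

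Let $S_\fl$ be the fppf site of $S$-schemes locally of finite type. Let $S_\kfl$ be the Kummer log flat site \cite{k3} of log schemes locally of finite type over $S$ whose log structure is trivial over $U$. These are stable under fibre products and coverings. So their cohomology is the same as in the site of all fs log schemes, and by the resolution \eqref{deligne} below so are the groups $\Ext^i_\kfl(F,\gm)$. The localization of $S_\kfl$ at $U$ is $U_\fl$. We write $\varepsilon:S_\kfl\to S_\fl$ for the natural morphism. It satisfies $\varepsilon^*F=F$. Cohomology of log schemes is Kummer log flat unless stated otherwise.

Let $\gml$ be the sheaf $X\mapsto\Gamma(X,M_X^\gp)$ and put $\gb=\gml/\gm$ on $S_\kfl$. The Kummer sequences \cite[4.2]{k3} show that $\gb$ is uniquely divisible.

We use the following facts about a log regular $X$ with locus of triviality $j:V\to X$.
\begin{enumerate}
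\item[(L1)] $X$ is normal, and it is regular if and only if the stalks of $\Mb_X$ are free. A log scheme that is log smooth over $X$ is log regular. The closed subscheme defined by a prime ideal of a chart is normal. See \cite[4.1, 7.2, 8.2]{k2} and \cite{ni}.
\item[(L2)] On $X_\et$ one has $j_*\gm=M_X^\gp$ \cite[11.6]{k2} and $R^1j_*\gm=0$ (\cite[\S 12.6]{gr}; see also \cite{is}).
\item[(L3)] If $m$ is invertible on $X$, then $R^ij_*\mu_m=0$ for $i>0$ on the Kummer \'etale site of $X$ (Fujiwara--Kato, \cite[7.4]{il}).
\end{enumerate}

We call a morphism \emph{admissible} if it is log smooth and of Kummer type. If $X$ is admissible over $S$, it is log regular with locus of triviality $X_U$. The generic points of $X\setminus X_U$ will be called its \emph{boundary points}. The monoid $\Mb_X$ has rank one there. Over the locus where $\Mb_S$ has rank at most one, log smooth morphisms are integral, hence flat \cite[4.4, 4.5]{k1}. So admissible morphisms send boundary points to boundary points.

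\subsection{Extraction of roots}

The method of this paragraph is Kato's \cite{k3}; compare \cite{tv,z1}. Let $X$ be an affine object of $S_\kfl$ with a chart by a sharp monoid $N$. Put $X_n=X\times_{A_N}A_{\frac1nN}$. This is a finite covering of $X$ with \v{C}ech nerve $X_n\times\Delta_n^\bullet$, where $\Delta_n=\Spec\Z[\frac1nN^\gp/N^\gp]$. On the \'etale site of any object, put $\M=\Mb^\gp\otimes\Q$. It is compatible with pull-back by morphisms of Kummer type, and it maps to $\gb$.

\begin{lem}
\label{roots}
For $G=\gm$ or $\gml$, the maps
$$
\varinjlim_n H^i_\et(X_n,G)\to\varinjlim_n H^i_\kfl(X_n,G),\qquad
\varinjlim_n H^i_\et(X_n,\M)\to\varinjlim_n H^i_\kfl(X_n,\gb)
$$
are bijective.
\end{lem}

\begin{proof}
Let $X_\infty$ be the scheme $\varprojlim X_n$. An affine finitely presented $X_\infty$-scheme $V$ descends to a system of $X_n$-schemes $V_n$, for $n$ sufficiently divisible. For a Kummer log flat sheaf $\mathcal{G}$, the rule $\mathcal{G}_\infty(V)=\varinjlim\mathcal{G}(V_n)$ defines an fppf sheaf on $X_\infty$.

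A quasi-compact Kummer log flat covering of $V_n$ becomes strict, hence fppf, over $V_m$ for $m$ sufficiently divisible \cite[2.7(2)]{k3}. So $\mathcal{G}\mapsto\mathcal{G}_\infty$ is exact. It takes injectives to \v{C}ech acyclic sheaves, because fppf coverings descend to a finite level. Hence
$$
\varinjlim H^i_\kfl(X_n,\mathcal{G})=H^i_\fl(X_\infty,\mathcal{G}_\infty).
$$
Now $(\gm)_\infty=\gm$, and $(\gml)_\infty$ is an extension, already for the \'etale topology, of the inverse image of $\M$ by $\gm$. So $\gb_\infty$ is that inverse image. Flat and \'etale cohomology agree for $\gm$ and for inverse images of sheaves on the small \'etale site, hence for all three sheaves. We conclude by continuity of \'etale cohomology.
\end{proof}

The covering $X_n\to X$ is not log smooth in general. To repair this, give $X\times A_{N^\gp}$ the product of the chart of $X$ with the tautological units, and put
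$$
X^{[n]}=(X\times A_{N^\gp})_n=X\times_{A_N}A_{\frac1nN\oplus N^\gp}.
$$
Here $N$ maps to $\frac1nN\oplus N^\gp$ by $a\mapsto(a,-a)$. The cokernel on groups is torsion-free, so $X^{[n]}\to X$ is an admissible covering. Lemma \ref{roots} gives the following.

\begin{cor}
\label{kill}
For $i>0$, a class in $H^i(X,\gml)$ vanishes on an \'etale covering of $X^{[n]}$ for $n$ sufficiently divisible.
\end{cor}

By \cite[4.1]{k3}, on any locally noetherian fs log scheme we have
\begin{equation}
\label{kato}
R^1\varepsilon_*\gm\simeq\Mb^\gp\otimes\Q/\Z,
\end{equation}
and the coboundary of a section $m/n$ of $\gb$ corresponds to $m\otimes\frac1n$.

\begin{lem}
\label{rankone}
Let $X$ be a locally noetherian fs log scheme on which $\Mb_X$ has rank at most one. Every class in $H^2(X,\gm)$ vanishes on an \'etale covering.
\end{lem}

\begin{proof}
Zhao \cite[Theorem 2.10]{z2} proves that $R^2\varepsilon_*\gm=0$ on $X_\fl$. The other terms of degree two in the Leray spectral sequence are $H^1_\fl(X,\Mb^\gp\otimes\Q/\Z)$ and $H^2_\fl(X,\gm)$, and these are \'etale cohomology groups.
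\end{proof}

\subsection{Computing Ext on smooth schemes}

We use Deligne's resolution \cite[Theorem 4.5]{sch}. Every abelian group $A$, and hence every abelian sheaf, has a functorial resolution
\begin{equation}
\label{deligne}
\cdots\to\bigoplus_{l}\Z[A^{m_{a,l}}]\to\cdots\to\Z[A^2]\to\Z[A]\to A\to 0
\end{equation}
in which the sums are finite, the exponents do not depend on $A$, and $[x,y]\mapsto[x+y]-[x]-[y]$.

\begin{prop}
\label{inv}
Let $K$ be a bounded below complex on $S_\fl$ or $S_\kfl$. Suppose that $H^i(X,K)=0$ for all $i<n$ and all smooth $S$-schemes $X$, and put $h(X)=H^n(X,K)$.
\begin{enumerate}
\item[$(1)$] $\Ext^i(F,K)=0$ for $i<n-1$. Composition identifies $\Ext^{n-1}(F,K)$ with the group of multi-additive maps
$$
H^1_\fl(X,P)\times Q_1(X)\times\dots\times Q_r(X)\longrightarrow h(X)
$$
that are functorial in the smooth $S$-scheme $X$.
\item[$(2)$] If $P$ is smooth, then $\Ext^i(F,K)=0$ for $i<n$, and $\Ext^n(F,K)$ has the same description with $P(X)$ in place of $H^1_\fl(X,P)$.
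\end{enumerate}
In particular $\RHom(F,K)=0$ if $K$ has no cohomology on smooth $S$-schemes.
\end{prop}

\begin{proof}
Replacing $K$ by $R\varepsilon_*K$, we work on $S_\fl$. Let $Q$ be a smooth group and $K'=R\underline{\Hom}(Q,K)$. The resolution gives a spectral sequence
$$
E_1^{a,b}=\prod_l H^b(X\times Q^{m_{a,l}},K)\Longrightarrow H^{a+b}(X,K').
$$
So $K'$ satisfies the hypothesis, and $H^n(X,K')$ is the group of elements of $h(X\times Q)$ that are additive in $Q$. By induction and Yoneda's lemma this proves $(2)$, and reduces $(1)$ to the case $r=0$.

The stack $BP$ is algebraic by Artin's theorem. It is smooth over $S$, since this can be checked on the fppf covering $S\to BP$. Let $\mathcal{X}$ be any smooth algebraic stack over $S$. The \v{C}ech spectral sequence of a smooth atlas, applied first to algebraic spaces and then to stacks, gives
$$
H^i(\mathcal{X},K)=0\quad(i<n),\qquad H^n(\mathcal{X},K)=\varprojlim_{X\to\mathcal{X}}h(X),
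$$
where $X$ runs over smooth $S$-schemes.

Apply \eqref{deligne} to each term of the \v{C}ech nerve of $S\to BP$. This nerve is a simplicial abelian sheaf whose associated complex is quasi-isomorphic to $P[1]$, and its $m$-th power computes the cohomology of $(BP)^m$. We obtain
$$
E_1^{a,b}=\prod_l H^b((BP)^{m_{a,l}},K)\Longrightarrow \Ext^{a+b}(P[1],K)=\Ext^{a+b-1}(P,K).
$$
The edge map to $H^b(BP,K)$ is composition with the class of the universal torsor. The rows $b<n$ vanish, and $E_2^{0,n}$ is the group of functorial additive maps $H^1_\fl(X,P)\to h(X)$.
\end{proof}

\subsection{The quotient sheaf}

The next lemma is essentially contained in \cite{z1}.

\begin{lem}
\label{gbar}
For every object $X$ of $S_\kfl$ one has $H^i_\et(X,\M)=H^i_\kfl(X,\gb)$.
\end{lem}

\begin{proof}
We may assume that $X$ is affine with a sharp chart. Apply Lemma \ref{roots} to each $X_m\times\Delta_m^a$ and pass to the limit in the \v{C}ech spectral sequences. This gives $H^i_\kfl(X,\gb)=\varinjlim H^i_\et(X_n\times\Delta_n^\bullet,\M)$. The simplicial scheme $X_n\times\Delta_n^\bullet$ is termwise finite over $X$, and its geometric fibres are nerves of transitive actions of finite groups. As $\M$ is a sheaf of $\Q$-vector spaces, its cohomology is $H^i_\et(X,\M)$.
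\end{proof}

\begin{prop}
\label{trop}
Under the hypothesis of Theorem A, $\RHom(F,\gb)=0$. If $S$ is a strictly henselian trait and $P$ is any $S$-group, with special component group $\Phi$, then $\RHom(P,\gb)$ is $\Hom(\Phi,\Q)$ in degree $0$.
\end{prop}

\begin{proof}
We regard small \'etale sheaves as sheaves on $S_\fl$ by inverse image. By Lemma \ref{gbar}, $\RHom_\kfl(F,\gb)=\RHom_\fl(F,\M)$. Vanishing can be checked \'etale locally, so assume that $S$ has a chart $N$. Then $\M$ is the inverse image of a sheaf of finite-dimensional $\Q$-vector spaces on the finite space $\Spec N$. By induction on the support, such a sheaf has a finite resolution by finite sums of constant sheaves on closures of points. By (L1), $\M$ therefore has a finite resolution by finite sums of sheaves $\Q_Z$, with $Z\subset D$ closed, integral and normal.

Let $\xi$ be the generic point of $Z$. Recall that a locally noetherian geometrically unibranch scheme has no higher cohomology with coefficients in the constant sheaf $\Q$, because $\Q$ is the derived direct image of its restriction to the generic points. If $X$ is smooth over $S$, then $X_Z$ and $X_\xi$ are normal and have the same connected components. So the cone of $\Q_Z\to R\xi_*\Q$ has no cohomology on $X$. Proposition \ref{inv} gives
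$$
\RHom(F,\Q_Z)=\RHom_\xi(F_\xi,\Q).
$$
A group scheme $W$ locally of finite type over a field is geometrically unibranch, so $R\Gamma(W,\Q)=R\Gamma(\pi_0W,\Q)$. By \eqref{deligne} we may thus replace each factor of $F_\xi$ by its component group. If one of these is torsion, the resulting complex vanishes after tensoring with $\Q$, and $\RHom_\xi(F_\xi,\Q)=0$.

For a trait with closed point $s$ we have $\M=\Q_s$, and the same computation gives the second assertion.
\end{proof}


\section{Wild Brauer classes}
\label{wild}

\subsection{The cone of restriction}

On $S_\kfl$ put
$$
C_0=\Cone(\gm\to Rj_*\gm),\qquad C=\Cone(\gml\to Rj_*\gm).
$$
There is an exact triangle
\begin{equation}
\label{tri}
\gb\longrightarrow C_0\longrightarrow C\longrightarrow\gb[1].
\end{equation}
Let $\Lambda\subset\Q$ be obtained from $\Z$ by inverting the positive residue characteristics of $D$.

\begin{prop}
\label{cone}
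Let $X$ be admissible over $S$.
\begin{enumerate}
\item[$(1)$] $H^i(X,C)=0$ for $i\leq 1$, and $H^2(X,C)\to H^2(X',C)$ is injective for every admissible covering $X'\to X$.
\item[$(2)$] $H^i(X,C\otimes\Lambda)=0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
If a bounded below complex has no cohomology in degrees $<i$ on admissible objects, the \v{C}ech spectral sequence shows that its $H^i$ is injective along admissible coverings. By induction on $i$, it is therefore enough to kill each class on an admissible covering. We may work with affine $X$, on which cohomology commutes with $\otimes\Lambda$.

By (L2), $H^i(X,C)=0$ for $i<0$. Let $\gamma\in H^i(X,C)$ with $i\geq0$. By Corollary \ref{kill} we may assume that its image in $H^{i+1}(X,\gml)$ is zero, so that $\gamma$ comes from some $\alpha\in H^i(X_U,\gm)$. For $i=0$ or $1$, (L2) shows that $\gamma$ vanishes \'etale locally. This proves $(1)$.

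For $i\geq2$ the class $\alpha$ is torsion, since $X_U$ is regular and noetherian. After multiplying by a unit of $\Lambda$, its order $m$ is invertible at all points of $D$. Cover $X$ by $X_U$, where $C$ vanishes, and $X[1/m]$. On the latter, $\alpha$ comes from a class with coefficients in $\mu_m$, and (L3) kills it on a Kummer \'etale covering.
\end{proof}

We think of $H^2(X,C)$ as the group of wild parts of Brauer classes along the boundary.

\begin{prop}
\label{purity}
Suppose that the scheme $S$ is regular. A class $\gamma\in H^2(S,C)$ that vanishes on an \'etale neighbourhood of each generic point of $D$ is zero.
\end{prop}

\begin{proof}
By Proposition \ref{cone} we may replace $S$ by any regular admissible covering, and the hypothesis is preserved. So assume that $S$ is affine with a chart $\N^d$. Then every $S^{[n]}$ is regular. By Corollary \ref{kill} we may also assume that $\gamma$ comes from $\alpha\in H^2(U,\gm)$.

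Each generic point of $D$ has an affine \'etale neighbourhood $W$ on which $\alpha$ comes from $H^2(W,\gml)$. Apply Corollary \ref{kill} to these finitely many $W$. We find $n$ such that, for every boundary point $\zeta$ of $S^{[n]}$, the class $\alpha$ vanishes over the fraction field of the strict henselization at $\zeta$.

For a discrete valuation ring $O$ with fraction field $L$ and residue field $\kappa$, the \'etale sequence $0\to\gm\to j_*\gm\to\Z_\kappa\to0$ gives an exact sequence
$$
\Br(O)\longrightarrow\ker\bigl(\Br(L)\to\Br(L^{\rm sh})\bigr)\longrightarrow H^2(\kappa,\Z).
$$
The last group is torsion. Under an extension of discrete valuation rings, the residue in it is restricted and multiplied by the ramification index. Let $m$ kill the residues of $\alpha$ at all the $\zeta$. The finite flat map $S^{[nm]}\to S^{[n]}$ has ramification index $m$ at the boundary points. So on $S^{[nm]}$ the class $\alpha$ extends over every point of codimension one.

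By purity for the Brauer group \cite[Theorem 1.2]{ces}, the group $H^2(-,\gm)$ of a regular integral noetherian scheme is the intersection of the Brauer groups of its local rings of dimension one. Hence $\alpha$ extends to $S^{[nm]}$, and $\gamma$ vanishes there.
\end{proof}

\subsection{A regular presentation of the base}
\label{cox}

Suppose that $S$ is affine with a sharp chart $N$. Let $v=(v_1,\dots,v_d):N^\gp\to\Z^d$ be given by the primitive linear forms defining the facets of $N$, so that $N=v^{-1}(\N^d)$. Embed $N$ in $\tilde N=\N^d\oplus N^\gp$ by $a\mapsto(v(a),a)$, and grade $\tilde N^\gp$ by $\deg(b,a)=b-v(a)\in\Z^d$. The degree map is onto. The elements of degree $0$ in $\tilde N^\gp$ and in $\tilde N$ form $N^\gp$ and $N$. Put
$$
Y=S\times_{A_N}A_{\tilde N}.
$$
The grading defines an action of $T=\gm^d$ on $Y$ over $S$.

\begin{lem}
\label{Y}
$Y$ is log regular and regular, with locus of triviality $Y_U$. The map $Y_U\to U$ is a $T$-torsor. Boundary points of $Y$ map to generic points of $D$.
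\end{lem}

\begin{proof}
$Y$ is log smooth over $S$, because $\tilde N^\gp/N^\gp$ is torsion-free, and the stalks of $\Mb_Y$ are free. So (L1) applies. Some $a\in N$ has all $v_i(a)>0$, so all elements of $\tilde N$ are invertible over $U$. This gives the assertions about $Y_U$.

At a boundary point $y$, exactly one basis vector $e_i$ of $\N^d$ vanishes. At its image $s$, an element $a\in N$ is invertible if and only if $v_i(a)=0$. So $\Mb_S$ has rank one at $s$, and $Y\to S$ is flat at $y$. Hence $s$ is a point of $D$ of codimension one in $S$.
\end{proof}

A point of $Y$ with values in $X$ is a homomorphism $\tilde N\to M_X$ extending the given one on $N$. So $T$ acts freely on the sheaf $Y$ on $S_\kfl$. Let $f:\mathcal{Y}=Y/T\to S$ be the quotient sheaf. For a complex $K$ we write $Rf_*K$ for $Rf_*f^*K$. Its cohomology on $X$ is that of $K$ on the simplicial object $Y_X\times T^\bullet$.

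\begin{lem}
\label{push}
One has $f_*\gm=\gm$, and there is an exact sequence
$$
0\longrightarrow\gb\longrightarrow f_*\gb\longrightarrow R^1f_*\gm\longrightarrow0.
$$
\end{lem}

\begin{proof}
It suffices to show that $f_*\gm=\gm$, that $f_*\gml=\gml$, and that the coboundary $f_*\gb\to R^1f_*\gm$ is onto. We work \'etale locally near a point $x$ of an object $X$. Take $X$ affine, with a chart $N\to N'\to M_X$ such that the non-units of $N'$ vanish at $x$.

Let $\tilde N'$ be the fs push-out of $\tilde N$ and $N'$ over $N$. Its group is graded by $\Z^d$, with degree $0$ part $N'^\gp$. The degree $0$ part of $\tilde N'$ is $N'$. Indeed, if $c$ has degree $0$ and $mc=b+a'$ with $m\geq1$, $b\in\tilde N$ and $a'\in N'$, then $b\in N$, and $c\in N'$ by saturation. Thus $Y_X$ is the spectrum of the graded ring
$$
B=\mathcal{O}(X)\otimes_{\Z[N']}\Z[\tilde N'],\qquad B_0=\mathcal{O}(X).
$$
This gives $f_*\gm=\gm$.

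The ideal of $B$ generated by the prime of $x$ and the non-units of $\tilde N'$ meets $B_0$ in the prime of $x$. So there is a point $y$ of $Y_X$ over $x$ at which all these non-units vanish. It has the following property.
\begin{quote}
$(*)$ A homogeneous element of $B$ that does not vanish at $y$ is the product of a unit of $\tilde N'$ and an element of $B_0$ that does not vanish at $x$.
\end{quote}
Indeed, one of the monomials occurring in it must be a unit of $\tilde N'$, and we divide by that monomial. A $T$-stable closed set is defined by a homogeneous ideal. So by $(*)$, a $T$-stable open neighbourhood of $y$ is all of $Y_X$ after shrinking $X$.

The map $N'^\gp/N'^\times\to\tilde N'^\gp/\tilde N'^\times$ between the stalks of $\Mb^\gp$ at $x$ and $y$ is injective, and so is $B_0\to B$. Hence $\gml\to f_*\gml$ is injective. Let $m$ be an invariant section of $M^\gp$ on $Y_X$. Its class in $\Mb^\gp$ agrees at $y$ with that of some $c\in\tilde N'^\gp$. The locus where they agree is open and $T$-stable. After shrinking $X$ we thus have $m=uc$, with $u$ a homogeneous unit of $B$. By $(*)$ we can change $c$ so that $u\in B_0$. Then $c$ has degree $0$, and $m$ comes from $X$.

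Finally let $\mathcal{L}$ be a $\gm$-torsor on $\mathcal{Y}_X$. By \eqref{kato} it defines an invariant section of $\Mb^\gp\otimes\Q/\Z$ on $Y_X$. After shrinking $X$ this section equals $c\otimes\frac1n$ for some $c\in\tilde N'^\gp$. Subtract the coboundary of $c/n\in\gb(\mathcal{Y}_X)$. Then $\mathcal{L}$ is an ordinary $T$-linearized line bundle on $Y_X$, that is, a graded invertible $B$-module. Some homogeneous element generates it at $y$, and hence everywhere after shrinking $X$. So $\mathcal{L}$ is the trivial bundle twisted by a character of $T$. This is the coboundary of an element of $\tilde N^\gp$ of suitable degree.
\end{proof}

\subsection{Differential forms}

In this paragraph $S$ is a complete trait with uniformizer $\pi$, fraction field $K$, closed point $s$, and algebraically closed residue field $k$ of characteristic $p$. The following map is the first step of Kato's ramification filtration on the Brauer group.

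\begin{lem}
\label{forms}
There is an injective homomorphism $\theta:H^0(X_s,\Omega^1_{X_s/k})\to H^2(X,C)$, functorial in the smooth $S$-scheme $X$.
\end{lem}

\begin{proof}
By Lemmas \ref{rankone} and \ref{gbar}, classes in $H^2(X,\gml)$ vanish \'etale locally. By Proposition \ref{cone}, $H^2(-,C)$ is a sheaf on $X_\et$. So it contains the \'etale sheaf $R^2j_*\gm$, which is supported on $X_s$. It suffices to embed $\Omega^1_{X_s/k}$ functorially in this sheaf.

\emph{Equal characteristic.} For an $\mathbb{F}_p$-algebra $R$ there is a functorial homomorphism $\delta:\Omega^1_R\to\Br(R)$ sending $a\dlog b$ to the cyclic algebra $[a,b)$ \cite{kos}. Let $O$ be a strict local ring of $X$ at a point of $X_s$. For $\omega\in\Omega^1_{O/\pi}$ with lift $\tilde\omega\in\Omega^1_O$, put
$$
\theta(\omega)=\delta(\pi^{-1}\tilde\omega)\in\Br(O[1/\pi]).
$$
Changing the lift adds classes $[a,b)$ with $a\in O$. These vanish, because $z^p-z=a$ is solvable in $O$. So $\theta$ is well defined and functorial.

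Let $\omega\neq0$. Restricting to a coordinate curve, we may assume that $X$ has relative dimension one and that $\omega$ is the reduction of $a\dlog t$, where $a$ is a unit and $t$ is an invertible \'etale coordinate. Work over the strict henselization at a generic point of $X_s$. The extension $z^p-z=a/\pi$ is totally ramified of degree $p$, so a unit that is a norm from it reduces to a $p$-th power. The unit $t$ does not. Hence $\theta(\omega)=[a/\pi,t)\neq0$.

\emph{Mixed characteristic.} Let $K'=K(\zeta_p)$. Its Galois group $\Gamma$ has order $e$ dividing $p-1$, and acts on $\mathfrak{m}_{K'}/\mathfrak{m}_{K'}^2$ by a faithful character $\psi:\Gamma\to\mathbb{F}_p^*$. Let $c$ be the valuation of $(\zeta_p-1)^p$ in $K'$. It is a multiple of $p$, and $\psi^c$ is the cyclotomic character.

Let $\mathcal{R}$ be the restriction to $X_s$ of $R^2j_*\mu_p^{\otimes2}$, formed on $X\otimes\mathcal{O}_{K'}$. Filter it by the subsheaves $\mathcal{R}^m$ generated by symbols $\{1+a\pi'^m,b\}$, where $\pi'$ is a uniformizer of $K'$. By Bloch--Kato \cite[Corollary 1.4.1]{bk}, $\mathcal{R}^c=0$, and for $0<m<c$ prime to $p$ the map $a\dlog b\mapsto\{1+\tilde a\pi'^m,\tilde b\}$ is an isomorphism $\Omega^1_{X_s/k}\simeq\mathcal{R}^m/\mathcal{R}^{m+1}$. The group $\Gamma$ acts on this quotient by $\psi^m$.

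The integers $c-e,\dots,c-1$ are positive and prime to $p$, and only the first has $\psi^m=\psi^c$. So the $\psi^c$-eigensheaf of $\mathcal{R}^{c-e}$ is $\Omega^1_{X_s/k}$. The $\psi^c$-eigensheaf of $\mathcal{R}$ is $R^2j_*\mu_p$, formed on $X$, and this embeds in $R^2j_*\gm$ by (L2).
\end{proof}


\section{Applications to group schemes}
\label{appl}

\subsection{Extending extensions and biextensions}

The maps $\rho^i$ fit into a long exact sequence
\begin{equation}
\label{les}
\cdots\to\Ext^i_\kfl(F,\gm)\xrightarrow{\rho^i}\Ext^i_\fl(F_U,\gm)\to\Ext^i(F,C_0)\to\cdots
\end{equation}
So $(R_n)$ says that $\Ext^i(F,C_0)=0$ for $i\leq n$. In this paragraph we assume the hypothesis of Theorem A. By \eqref{tri} and Propositions \ref{trop}, \ref{cone} and \ref{inv},
\begin{equation}
\label{low}
\RHom(F,C_0)=\RHom(F,C),\qquad \Ext^i(F,C)=0\quad\text{for }i\leq0.
\end{equation}

\begin{lem}
\label{reduce}
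In the situation of \S\ref{cox}, the map $\Ext^1_S(F,C)\to\Ext^1_Y(F,C)$ is injective.
\end{lem}

\begin{proof}
Each $Y\times T^a$ is a log regular base over which the hypothesis of Theorem A holds. So Proposition \ref{trop} gives $\RHom(F,Rf_*\gb)=0$, as well as $\RHom(F,\gb)=0$. By Lemma \ref{push}, the cone of $\gb\to Rf_*\gb$ lies in degrees $\geq0$ and has $R^1f_*\gm$ in degree $0$. Since $F$ lies in degrees $\leq0$, we get $\Hom(F,R^1f_*\gm)=0$.

Let $K$ be the cone of $\gm\to Rf_*\gm$. It lies in degrees $\geq1$, so
$$
\Ext^1(F,K)=\Hom(F,R^1f_*\gm)=0.
$$
As $f$ is an isomorphism over $U$, we have $Rf_*Rj_*\gm=Rj_*\gm$, whence a triangle $K\to C_0\to Rf_*C_0$. Therefore $\Ext^1(F,C_0)$ injects into $\Ext^1(F,Rf_*C_0)$. The latter injects into $\Ext^1_Y(F,C_0)$, by the spectral sequence of $Y\times T^\bullet$ and \eqref{low}. Finally \eqref{low} lets us replace $C_0$ by $C$.
\end{proof}

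\begin{proof}[Proof of Theorem A]
Property $(R_0)$ follows from \eqref{low}.

Again by \eqref{low}, $\Ext^1(F,C)$ is injective along \'etale coverings of $S$. Cover $S$ by finitely many affine \'etale schemes with sharp charts, and let $Y$ be the disjoint union of their regular presentations. By Lemma \ref{reduce} and Proposition \ref{inv}, an element $o\in\Ext^1(F,C)$ is zero as soon as the classes $o(\tau,q)\in H^2(X,C)$ vanish for all affine $X$ smooth over $Y$, all $P$-torsors $\tau$ and all sections $q$ over $X$. Such an $X$ is regular. By Proposition \ref{purity}, it is therefore enough that
\begin{quote}
$(**)$ $o(\tau,q)$ vanishes on an \'etale neighbourhood of each boundary point $\zeta$ of $X$.
\end{quote}
By Lemma \ref{Y}, each $\zeta$ lies over a generic point of $D$.

$(i)$ Let $E$ be tame, and let $o$ be its image in $\Ext^1(F,C)$. Then $o(\tau,q)$ is the image of $E(\tau,q)\in H^2(X_U,\gm)$. By tameness $E(\tau,q)$ vanishes over the fraction field of the strict henselization at $\zeta$. So it vanishes on $W_U$ for some \'etale neighbourhood $W$ of $\zeta$. Thus $(**)$ holds, $o=0$, and $E$ lies in the image of $\rho^1$.

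Conversely let $E=\rho^1(E')$, and let $X$ be a trait as in the definition of tameness. With the canonical log structure on $X$, the map $X\to S$ is a morphism of log schemes. So $E(\tau,q)$ is the restriction of $E'(\tau,q)\in H^2_\kfl(X,\gm)$. This group is zero by Lemma \ref{rankone}.

$(ii)$ The set of points of $S$ where the fibre of $P$ is smooth is open, since smoothness can be tested along the unit section. So every $\tau$ is trivial on an \'etale neighbourhood of $\zeta$, and $(**)$ holds for every $o$. Hence $\Ext^1(F,C)=0$, which is $(R_1)$.

For $G$ of multiplicative type, we must show that $\RHom(F,\Cone(G\to Rj_*G))$ lies in degrees $\geq2$. This can be checked \'etale locally, so we may take $G=\gm$ or $\mu_n$. For $\mu_n$ the complex is the fibre of multiplication by $n$ on the complex for $\gm$, so it also lies in degrees $\geq2$.

$(iii)$ Propositions \ref{cone} and \ref{inv} give $\RHom(F,C\otimes\Lambda)=0$. This settles the case $\Lambda=\Z$. If the groups are of finite type, then \eqref{deligne} resolves $F$ by finite sums of sheaves $\Z[W]$ with $W$ noetherian. Hence $\Ext^i(F,C)\otimes\Lambda=\Ext^i(F,C\otimes\Lambda)=0$.
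\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem B]
By Propositions \ref{cone} and \ref{inv}, $\RHom(P,C)$ lies in degrees $\geq1$. So \eqref{tri} and Proposition \ref{trop} give
$$
\Ext^0(P,C_0)=\Hom(\Phi,\Q),\qquad \Ext^i(P,C_0)=\Ext^i(P,C)\quad(i\neq0).
$$
This proves $(i)$.

$(ii)$ If $P$ is smooth, then $\Ext^1(P,C)=0$ by Proposition \ref{inv}. Suppose that $P$ is not smooth. Then $P_s$ is not reduced. The non-trivial infinitesimal group $P_s/(P_s)_{\rm red}$ has a quotient $H$ isomorphic to $\mu_p$ or $\alpha_p$. An $H$-torsor is locally given by an equation $z^p=g$, and we attach to it the form $\dlog g$ or $dg$ respectively. We obtain functorial additive maps
$$
H^1_\fl(X,P)\to H^1_\fl(X_s,H)\to H^0(X_s,\Omega^1_{X_s/k})\xrightarrow{\ \theta\ }H^2(X,C),
$$
and hence an element of $\Ext^1(P,C)$ by Proposition \ref{inv}.

To see that it is non-zero, evaluate it on a smooth atlas $X\to BP$. The morphism $BP_s\to BH$ is a gerbe, hence smooth. So the total space $X_s\times_{BH}\Spec k$ of the induced $H$-torsor is smooth over $k$ and non-empty. If the attached form were zero, $g$ would locally be a $p$-th power and this total space would not be reduced. As $\theta$ is injective, $\Ext^1(P,C)\neq0$.

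$(iii)$ Let $P$ be smooth and not \'etale. Then $P_s$ has a non-zero invariant differential form $\omega$. The maps $P(X)\to H^2(X,C)$ given by $x\mapsto\theta(x_s^*\omega)$ are additive and functorial, and they do not kill the identity of $P$. So $\Ext^2(P,C)\neq0$.

Let $P$ be \'etale. We show that $\RHom(P,C)=0$. By \eqref{deligne} it suffices that $C$ have no cohomology on \'etale $S$-schemes. Since $S$ is strictly henselian and $C$ vanishes over $U$, it suffices that $H^i(S,C)=0$ for $i\geq2$. These groups are $p$-primary torsion by Proposition \ref{cone}. By Lang's theorem $H^i(U,\gm)=0$ for $i>0$. With Lemma \ref{gbar}, this gives $H^i(S,C)=H^{i+1}_\kfl(S,\gm)$ for $i\geq2$.

The schemes $S_n\times\Delta_n^a$ are finite over $S$, so they have no higher \'etale cohomology. Lemma \ref{roots} thus gives the first equality in
$$
H^i_\kfl(S,\gm)=\varinjlim_n\check H^i(S_n/S,\gm)=\varinjlim_n H^i(B\mu_{n,k},\gm)\qquad(i>0),
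$$
and the second is \cite[Corollary 1.4]{z2}. It remains to show that $H^i(\mathcal{B},\gm)$ has no $p$-torsion for $i\geq3$, where $\mathcal{B}=B\mu_{n,k}$.

On smooth $k$-schemes, let $Z^1$ be the sheaf of closed $1$-forms, $\iota$ its inclusion in $\Omega^1$, and $\mathcal{C}$ the Cartier operator. There are exact sequences of \'etale sheaves
$$
0\to\mathcal{O}\xrightarrow{\rm Frob}\mathcal{O}\xrightarrow{d}Z^1\xrightarrow{\mathcal{C}}\Omega^1\to0,
\qquad
0\to\gm/p\to Z^1\xrightarrow{\iota-\mathcal{C}}\Omega^1\to0.
$$
Since $R\Gamma(\mathcal{B},\mathcal{O})=k$, the operator $\mathcal{C}$ is bijective on the cohomology of $\mathcal{B}$. The cohomology of $\Omega^1$ on $\mathcal{B}=[\gm/\gm]$ is that of its cotangent complex \cite{to}, which is $n:\mathcal{O}\to\mathcal{O}$ in degrees $0$ and $1$. So it is finite-dimensional and vanishes in degrees $\geq2$. As $\iota\mathcal{C}^{-1}$ is $p$-linear and $k$ is algebraically closed, $\iota\mathcal{C}^{-1}-1$ is surjective on it. Therefore $H^i(\mathcal{B},\gm/p)=0$ for $i\geq2$, and $p$ is injective on $H^i(\mathcal{B},\gm)$ for $i\geq3$.
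\end{proof}

\begin{cor}
Let $S$ be log regular, let $r=0$, and suppose that the fibres of $P$ along $D$ have torsion component groups. The following are equivalent.
\begin{enumerate}
\item[$(a)$] The fibres of $P$ at the generic points of $D$ are smooth.
\item[$(b)$] $(R_1)$ holds after every flat base change $S'\to S$, where $S'$ is noetherian and log regular with locus of triviality $S'_U$.
\end{enumerate}
\end{cor}

\begin{proof}
Such a base change sends boundary points to boundary points, so $(a)$ implies $(b)$ by Theorem A. If $P_\xi$ is not smooth at a generic point $\xi$ of $D$, then $\xi$ has positive characteristic by Cartier's theorem. Apply Theorem B to a complete trait with algebraically closed residue field dominating $\mathcal{O}_{S,\xi}$.
\end{proof}

\begin{rmq}
\label{examples}
$(i)$ Surjectivity itself can fail in Theorem B. Let $K$ be the fraction field and let $\chi\in H^1(K,\Z/p)$ be non-zero. It defines an extension $E$ of $\mu_{p,K}$ by $\gm$. Let $X$ be the strict henselization of $\gm$ at the generic point of its special fibre, and let $t$ be the coordinate. The value of $E$ on the torsor of $p$-th roots of $t$ is, up to sign, the cyclic algebra $(\chi,t)$. It is non-zero by the norm argument of Lemma \ref{forms}. So $\rho^1$ is not onto for $P=\mu_p$. The Kummer coboundary of $E$ in $\Ext^2(\mathbf{G}_{{\rm m},K},\gm)$ takes the same value at $t\in\gm(X)$. By Lemma \ref{rankone}, $\rho^2$ is not onto for $P=\gm$.

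$(ii)$ Over $\Z_p[\zeta_p]$ there is no non-zero pairing $\mu_p\times\mu_p\to\gm$, but there is one on the generic fibre. So $(R_0)$ can fail when two factors are non-smooth.
\end{rmq}

\subsection{Pairings and torsors}

Let $S$ again be any noetherian log regular base. The first corollary extends the logarithmic class pairing of \cite[\S 4.2]{gil}, which is defined there over a Dedekind base.

\begin{cor}
Let $A$ be an abelian scheme over $U$. Let $\A$ and $\A'$ be $S$-groups extending $A$ and its dual $A^t$. Suppose that $\A'$ is smooth, and that $\A$ is of finite type with smooth fibres at the generic points of $D$. Then $\Ext^1_\kfl(\A,\gm)=A^t(U)$, and the Weil biextension extends uniquely to a log flat biextension of $(\A,\A')$ by $\gm$. The resulting pairing
$$
\A(S)\times\A'(S)\longrightarrow H^1_\kfl(S,\gm)
$$
commutes with pull-back along every morphism of log regular log schemes.
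\end{cor}

\begin{proof}
Apply Theorem A$(ii)$ with $r=0$ and $r=1$. After base change, the pull-back of the biextension still extends the Weil biextension, and such an extension is unique by Theorem A$(i)$.
\end{proof}

\begin{cor}
Let $G$ be a finite $S$-group whose fibres at the generic points of $D$ are of multiplicative type. Then $H^1_\kfl(S,G)\to H^1_\fl(U,G)$ is bijective. This applies to every finite $S$-group if those points have characteristic $0$.
\end{cor}

\begin{proof}
Let $P$ be the Cartier dual of $G$. It is \'etale at the generic points of $D$. Extensions of $P$ by $\gm$ for the fppf topology are locally split \cite[VIII, 3.3.1]{sga7}. So are the log flat ones: locally on $S$, Lemma \ref{roots} applied to $X=P$ shows that they become classical over some $S_n$. Hence $\Ext^1(P,\gm)=H^1(-,G)$ on both $S_\kfl$ and $U_\fl$, and Theorem A$(ii)$ applies.
\end{proof}


\end{document}
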